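\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\title[Moduli spaces of sheaves on bielliptic surfaces]{Fundamental groups and canonical bundles of moduli spaces of sheaves on bielliptic surfaces}
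\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the fundamental group and the exact order of the canonical bundle for the main components of moduli spaces of stable sheaves on bielliptic surfaces, and for the fibers of their determinant and Albanese maps. This answers two questions of Piskunov. The proof rests on two results valid on every smooth projective surface: a description of the fundamental group of twisted relative Jacobians, and a formula for the canonical bundle that keeps track of torsion.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth projective moduli space of stable sheaves of dimension at least four on an abelian surface is deformation equivalent to the product of the dual surface with a Hilbert scheme of points \cite{Yos01}. When the canonical bundle of the surface is torsion but not trivial, even the most basic invariants of a moduli space can depend on the Mukai vector in a finer way. For an Enriques surface, the canonical bundle of the Hilbert scheme has order two \cite{OS11}, while Sacc\`a \cite{Sac19} showed that it is trivial for smooth relative compactified Jacobians (see also \cite{Yos17}). She also showed that the latter have fundamental group $\Z/2$, under an assumption on the fibers over non-reduced curves.

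This paper is about bielliptic surfaces. Here Nuer \cite{Nue25} proved that moduli spaces of large enough dimension have terminal singularities and torsion canonical bundle. Their topology was recently studied by Piskunov \cite{Pis26}. He considers \emph{admissible} Mukai vectors, which are those that an autoequivalence takes to the class of a sheaf supported on a sufficiently positive curve. To each of them he attaches a distinguished component of the moduli space, and he computes its first two Betti numbers. In rank zero he also constructs a surjection from the fundamental group of the surface onto that of the moduli space with fixed determinant. Among the open questions listed in \cite{Pis26} are the following.
\begin{itemize}
\item What is the exact order of the canonical bundle, and how does it change upon fixing the determinant or passing to an Albanese fiber? (Question 3)
\item What is the kernel of the surjection above, and does the fundamental group depend on the determinant or on the polarization? (Question 4)
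\end{itemize}
We answer both, and we do so for non-admissible vectors as well.

The components we consider are called \emph{standard} (Definition \ref{def standard}). Roughly, they are those that a possibly twisted derived equivalence makes birational to a relative Jacobian or to a moduli space of rank one sheaves. Piskunov's distinguished components are standard.

\begin{thmintro}
Let $S$ be a complex bielliptic surface, let $k$ be the order of $\omega_S$, and let $f$ be the class of a fiber of the Albanese map of $S$. Let $v=(r,c,s)$ be a primitive Mukai vector with $v^2\ge 3k$ and set $d=c\cdot f$. Suppose that $r>0$, or that $r=0$ and $d\ge 2$, and let $H$ be a generic polarization. Then $M_H(v)$ has a standard component. Let $M$ be any standard component, let $M_L$ be a fiber of its determinant map and let $Y$ be a fiber of its Albanese map. Then $M_L$ and $Y$ are irreducible, and the following hold.
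\begin{enumerate}
\item The fundamental groups are
\[
\pi_1(M)\cong \Z^2\oplus H_1(S,\Z),\qquad \pi_1(M_L)\cong H_1(S,\Z),\qquad \pi_1(Y)\cong \Tors H_1(S,\Z).
\]
In particular, the kernel of Piskunov's surjection $\pi_1(S)\to\pi_1(M_L)$ is the commutator subgroup, for every $L$ and every generic $H$.
\item The canonical bundles satisfy
\[
\ord(\omega_M)=\frac{k}{\gcd(k,r,d)},\qquad \ord(\omega_{M_L})=\frac{k}{\gcd(k,r)},\qquad \omega_Y\cong\mc O_Y.
\]
\end{enumerate}
\end{thmintro}

Every primitive admissible vector satisfies the hypotheses. Indeed, it has $v^2=2ab$ with $a,b\ge 3$, and $d\ge 3$ if it has rank zero, while $k\le 6$. The theorem also covers many other vectors, for example those of positive rank with $v^2/2$ a large prime. For these invariants it therefore addresses Question 1 of \cite{Pis26}, on what happens outside the admissible range. We do not treat the irreducibility of $M_H(v)$, its second Betti number, or the Beauville--Bogomolov decomposition of $Y$.

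Two steps of the proof apply to an arbitrary smooth projective surface $S$. The first is Theorem \ref{pi one jacobian}. It says that a smooth model of the relative Jacobian of a linear system, twisted by a Brauer class, has fundamental group equal to the quotient of $H_1(S,\Z)\cong H^3(S,\Z)$ by the topological class of the twist. As in \cite{Lei93}, \cite{Sac19} and \cite{Pis26}, we compare with the fundamental group of a smooth fiber, and as in \cite{Sac19} we restrict to a pencil. We find the relations by means of holomorphic line bundles on the complement of one fiber, and we use topological $K$-theory to show that there are no others. No information on the singular curves of the linear system is needed.

The second is Theorem \ref{canonical formula}. The usual formula for the canonical bundle of a moduli space \cite[Thm.~8.3.3]{HL10} comes from Grothendieck--Riemann--Roch and holds only modulo torsion, so it cannot detect the order of a torsion bundle. We prove a formula that holds in the Picard group itself.

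\section{Preliminaries}\label{prelims}

\subsection{Set up and notation}\label{notation}
We work over $\C$. For the following facts on a bielliptic surface $S$, see \cite{Ser90} or \cite{Pis26}. The Albanese map
\[
a\colon S\to E
\]
is a smooth fibration in curves of genus one over an elliptic curve, and it identifies $\Pic^0(E)$ with $\Pic^0(S)$. We denote the class of a fiber by $f$. We have
\[
\omega_S=a^*\eta,\qquad \eta\in\Pic^0(E)\ \text{ of order }\ k\in\{2,3,4,6\}.
\]
There is a second elliptic fibration $S\to\P^1$, which has multiple fibers. The two fiber classes span both $H^2(S,\mathbb Q)$ and the cone of curves. Hence a class $c$ is ample if and only if $c^2>0$ and $c\cdot f>0$, and an irreducible curve of square zero is the support of a fiber of one of the two fibrations. For the seven types of bielliptic surfaces, in the usual order, the group $\Tors H_1(S,\Z)$ is
\[
(\Z/2)^2,\quad \Z/2,\quad \Z/2,\quad 0,\quad \Z/3,\quad 0,\quad 0.
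\]

The Mukai vector of a sheaf $F$ is $v=(r,c,s)=(\operatorname{rk}F,c_1(F),\operatorname{ch}_2(F))$. Here $c\in H^2(S,\Z)$ includes its torsion part, while primitivity is meant numerically. We have $v^2=c^2-2rs=-\chi(F,F)$. The moduli space of $H$-semistable sheaves with vector $v$ is denoted by $M_H(v)$. If $v$ is primitive and $H$ is generic, all of its points are stable. We use the following results of Nuer.

\begin{thm}[\cite{Nue25}]\label{nuer}
Let $v$ be primitive with $v^2\ge 3k$, and let $H$ and $H'$ be generic polarizations.
\begin{enumerate}
\item $M_H(v)$ is normal and projective, with Gorenstein terminal singularities and torsion canonical bundle.
\item There is a birational map $M_H(v)\dashrightarrow M_{H'}(v)$ induced by an autoequivalence or an anti-autoequivalence of $D^b(S)$.
\end{enumerate}
\end{thm}

By a \emph{smooth model} of a variety we mean a smooth projective variety birational to it. All smooth models have the same fundamental group. We will also need Nori's lemma \cite[Lem.~1.5]{Nor83} in the following form. Let $X\to Z$ be a fibration of a smooth projective variety over a smooth curve, with general fiber $X_z$. If every fiber has a reduced component, then
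\begin{equation}\label{nori}
\pi_1(X_z)\to\pi_1(X)\to\pi_1(Z)\to 1
\end{equation}
is exact.

\subsection{Twisted sheaves and $K$-theory}\label{K theory}
For the rest of this section $S$ is any smooth projective surface. Let $\alpha\in\Br(S)$, and let $\delta(\alpha)\in H^3(S,\Z)$ be the torsion class obtained from the exponential sequence. We refer to \cite{Cal00} and \cite{Yos06} for $\alpha$-twisted sheaves and their moduli, and we write $K^i(S,\alpha)$ for twisted topological $K$-theory.

On a surface, the only possible differential in the Atiyah--Hirzebruch spectral sequence is, up to sign, the cup product with $\delta(\alpha)$ \cite{AS06}. It vanishes on $H^1(S,\Z)$, because $H^4(S,\Z)$ is torsion free. We get an exact sequence
\begin{equation}\label{K one}
0\to H^3(S,\Z)/\langle\delta(\alpha)\rangle\to K^1(S,\alpha)\to H^1(S,\Z)\to 0.
\end{equation}
In the same way, a rank zero class in $K^0(S,\alpha)$ has a first Chern class in $H^2(S,\Z)$, which determines it up to a multiple of the class of a point.

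A twisted perfect complex on a smooth quasi-projective variety has a class in topological $K$-theory. This class is compatible with pullbacks, tensor products, duals and proper pushforwards (see \cite{BFM79}, and \cite{Mou19} for the twisted case). Hence a Fourier--Mukai equivalence $\Phi\colon D^b(S',\alpha)\to D^b(S)$, or its composition with the derived dual, induces isomorphisms
\[
\Phi^K\colon K^i(S',\alpha)\xrightarrow{\ \sim\ }K^i(S),\qquad i=0,1,
\]
and these are compatible with the action of $\Phi$ on families.

\subsection{The tautological homomorphism}\label{tautological}
We recall the odd degree analogue of Mukai's homomorphism. Let $T$ be a smooth connected quasi-projective variety and let $\mc F$ be an $\alpha$-twisted perfect complex on $T\times S$. Given a loop $\gamma\colon S^1\to T$, pull back the class of $\mc F$ to
\[
K^0(S^1\times S,\alpha)=K^0(S,\alpha)\oplus K^1(S,\alpha)
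\]
and call the second component $\tau(\gamma)$. This is invariant under homotopy, and it is additive, as one sees on a wedge of two circles. We obtain a homomorphism
\[
\tau\colon\pi_1(T)\to K^1(S,\alpha).
\]
It does not change if $\mc F$ is tensored by a line bundle from $T$.

Suppose instead that $T$ only maps to a moduli space of stable twisted sheaves. Then a family exists over some Severi--Brauer variety $T'\to T$. Since $\pi_1(T')=\pi_1(T)$, the homomorphism $\tau$ is still defined. Comparing two choices of $T'$ on their fiber product shows that it is independent of $T'$.

\begin{lemma}\label{unramified}
The homomorphism $\tau$ factors through the fundamental group of any smooth model of $T$.
\end{lemma}
\begin{proof}
Let $\ov T$ be a smooth compactification. The map $\pi_1(T)\to\pi_1(\ov T)$ is surjective, and its kernel is normally generated by small loops around the boundary divisors. Such a loop lies on a smooth algebraic curve $Z\subset\ov T$ transversal to the divisor, and it bounds a disc in $Z$. By Tsen's theorem the family exists over $Z\cap T$. Twisted coherent sheaves extend from open subsets and $Z\times S$ is smooth, so the class of the family extends to $Z\times S$. It is thus defined over the disc, and $\tau$ vanishes on the loop.
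\end{proof}

We keep the name $\tau$ for the induced map. The next lemma computes it in three cases. Signs play no role in what follows, and we ignore them.

\begin{lemma}\label{values of tau}
\begin{enumerate}
\item Suppose that $\alpha=0$, or that $\mc F$ is a family of twisted line bundles on curves. Then the composition $\pi_1(T)\to K^1(S,\alpha)\to H^1(S,\Z)=\pi_1(\Pic^0(S))$ is induced by the map $T\to\Pic(S)$ given by the determinant, respectively by the support.
\item Let $i\colon C\hookrightarrow S$ be a smooth connected curve, and let $T$ parametrize the twisted line bundles of a given degree on $C$. Then $\tau$ is the composition
\[
\pi_1(T)=H^1(C,\Z)\xrightarrow{\ i_*\ }H^3(S,\Z)\to K^1(S,\alpha).
\]
\item Let $\alpha=0$ and let $T=S$ parametrize the sheaves $\mc O_x$. Then $\tau$ is induced by Poincar\'e duality $H_1(S,\Z)\cong H^3(S,\Z)\subset K^1(S)$.
\end{enumerate}
\end{lemma}
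\begin{proof}
The last map in (\ref{K one}) is given by restriction to the $1$-skeleton of $S$, where the twist is trivial. On the product of $S^1$ with this skeleton, a class is determined by its rank and its first Chern class. This gives (1).

In (2), the twist is topologically trivial near $C$. Over a loop $\gamma\in H^1(C,\Z)$, the family differs from a constant one by a line bundle on $S^1\times C$ with first Chern class $\theta\times\gamma$, where $\theta$ generates $H^1(S^1,\Z)$. The difference of the two pushforwards therefore lies in the fourth step of the Atiyah--Hirzebruch filtration of $S^1\times S$, where it is represented by $\theta\times i_*\gamma$.

In (3), the class of the family lies in the same step of the filtration, and it is represented by the Poincar\'e dual of the graph of the loop.
\end{proof}

\section{Standard components}\label{components}

In this section we define the components that appear in the main theorem and we show that they exist. We begin with the linear systems that will occur.

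\begin{lemma}\label{smooth members}
Let $L$ be a line bundle on a bielliptic surface with $L^2\ge 6$ and $L\cdot f\ge 2$. Then $\dim|L|\ge 2$ and the general member of $|L|$ is smooth and connected.
\end{lemma}
\begin{proof}
The bundle $L$ is ample, so its members are connected and $h^0(L)=L^2/2\ge 3$. By Reider's theorem \cite{Rei88}, applied to $L\otimes\omega^{-1}$, every base point lies on a curve $Z$ with $Z^2=0$ and $L\cdot Z=1$. Such a curve is integral, so it is the support of a fiber. It is not an Albanese fiber, because $L\cdot f\ge 2$. It is not a non-multiple fiber of the second fibration, because the class of such a fiber is divisible. So there are only finitely many curves $Z$.

For each of them $(L-Z)^2=L^2-2>0$ and $(L-Z)\cdot Z=1$. Hence $L(-Z)$ is ample, and $h^0(L(-Z))=h^0(L)-1$. A general member of $|L|$ thus does not contain $Z$, and it meets $Z$ in a single reduced point. It is therefore smooth at the base points, and it is smooth elsewhere by Bertini's theorem.
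\end{proof}

Let $S'$ be a bielliptic surface with Albanese fiber class $f'$, and let $\alpha\in\Br(S')$. Let $w\in K^0(S',\alpha)$ be a rank zero class whose first Chern class $c'$ satisfies $c'^2\ge 6$ and $c'\cdot f'\ge 2$. The curves of class $c'$ form a projective bundle over the elliptic curve $\Pic^{c'}(S')$. The restriction of $\alpha$ to any of the smooth ones is trivial, and there is exactly one degree for which twisted line bundles on that curve have class $w$. We denote by
\[
\mc J(w)
\]
the moduli space of twisted line bundles of class $w$ on smooth curves. It is open in the moduli space of stable twisted sheaves, and it is a torsor under the relative Jacobian. (For K3 surfaces these twisted Picard varieties are studied in \cite{HM}.) In particular it is smooth and irreducible. By Lemma \ref{smooth members}, the morphism
\begin{equation}\label{map to pic}
\mc J(w)\to\Pic^{c'}(S')
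\end{equation}
is smooth and surjective, with connected fibers.

\begin{defin}\label{def standard}
An irreducible component $M$ of $M_H(v)$ is \emph{standard} if there are a bielliptic surface $S'$, a class $\alpha\in\Br(S')$, and a Fourier--Mukai equivalence or anti-equivalence $\Phi\colon D^b(S',\alpha)\to D^b(S)$ inducing a birational map onto $M$ from one of the following:
\begin{enumerate}
\item[(a)] a variety $\mc J(w)$ as above;
\item[(b)] a moduli space $\Pic^0(S')\times\Hilb^n(S')$ of rank one sheaves, with $\alpha=0$ and $n\ge 2$.
\end{enumerate}
\end{defin}

For an admissible vector of rank zero, the distinguished component of \cite{Pis26} is the closure of the locus of line bundles on smooth curves. In positive rank it is obtained from such a component by an autoequivalence and by wall crossing. In both cases it is standard of type (a), with $S'=S$ and $\alpha=0$. Allowing a twist is what lets us reach the other vectors.

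\begin{prop}\label{existence}
Let $v=(r,c,s)$ be primitive with $v^2\ge 3k$, and suppose that $r>0$, or that $r=0$ and $d=c\cdot f\ge 2$. Then $M_H(v)$ has a standard component for every generic $H$.
\end{prop}
\begin{proof}
If $r=0$, line bundles on smooth curves are stable for every $H$, and we take the closure of $\mc J(v)$. So let $r>0$. By Theorem \ref{nuer}(2), it is enough to treat one generic polarization. Write
\[
(r,d)=m(r_0,d_0),\qquad m=\gcd(r,d).
\]

Suppose that $m=1$. If $r=1$ there is nothing to prove. If $r>1$, then by \cite[Thm.~1.1]{Bri98} and its proof, for a suitable polarization a relative Fourier--Mukai transform makes $M_H(v)$ birational to $\Pic^0(S')\times\Hilb^{v^2/2}(S')$. Here $S'$ is a relative moduli space of stable bundles on the fibers of $a$, which is bielliptic as explained below. This is case (b).

Suppose that $m\ge 2$. We use the spectral construction. Let $a'\colon S'\to E$ be the relative moduli space of stable bundles of rank $r_0$ and degree $d_0$ on the fibers of $a$. The determinant identifies it with $\Pic^{d_0}_{S/E}$. It is thus a smooth genus one fibration with the same Jacobian as $S\to E$. Hence $\omega_{S'}=a'^*\eta$, and $S'$ is bielliptic with Albanese map $a'$. There are a class $\alpha\in\Br(S')$ and an $\alpha^{-1}$-twisted universal bundle $\mc P$ on $S'\times_E S$, which defines a functor
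\[
\Phi\colon D^b(S',\alpha)\to D^b(S).
\]
The sheaves $\mc P_y$, for $y\in S'$, are simple and satisfy $\mc P_y\otimes\omega_S\cong\mc P_y$. For $y\neq y'$, stability and Serre duality give $\Hom(\mc P_y,\mc P_{y'})=\Ext^2(\mc P_y,\mc P_{y'})=0$. Since $\chi(\mc P_y,\mc P_{y'})=0$, the group $\Ext^1$ vanishes too. These conditions imply that $\Phi$ is an equivalence \cite[Thm.~3.2.1]{Cal00}.

The vector $v$ determines a class in $K^0(S)$. Let $w$ be its preimage under $\Phi^K$. The rank of $w$ is $\chi(v,\mc P_y)=rd_0-dr_0=0$. Its first Chern class $c'$ satisfies $c'^2=-\chi(w,w)=v^2\ge 6$. A rank zero class of fiber degree $e$ is sent to a class of rank $er_0$, so $c'\cdot f'=m\ge 2$. Hence $\mc J(w)$ is defined.

Let $G\in\mc J(w)$ have support $C$. The projection $C\times_E S\to S$ is finite and flat, so $F=\Phi(G)$ is a vector bundle with Mukai vector $v$. On the geometric generic fiber of $a$, it is the direct sum of the $m$ bundles $\mc P_y$, where $y$ runs over the points of $C$ in that fiber. These are stable of the same slope and pairwise non-isomorphic, and the Galois group permutes them transitively. It follows that every subsheaf $F'\subset F$ with $0<\operatorname{rk}F'<r$ has strictly smaller slope on the fiber, so that
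\[
\mu_f(F')\le\mu_f(F)-\frac1{r^2}.
\]
For a fixed ample class $H_0$, the slopes $\mu_{H_0}(F')$ are bounded above. Therefore $F$ is slope stable with respect to $H=H_0+tf$ for all $t\gg0$, and we may choose $t$ so that $H$ is generic.

By openness of stability, $\Phi$ maps a dense open subset of $\mc J(w)$ to $M_H(v)$. This map is injective and it identifies deformation spaces, because $\Phi$ is an equivalence. It is thus an open immersion, and the closure of its image is a standard component.
\end{proof}

\section{The fundamental group}\label{fundamental group}

Here we prove part (1) of the main theorem. Most of the work concerns a single linear system on an arbitrary surface.

\subsection{Twisted relative Jacobians}
Let $S$ be a smooth projective surface and let $\alpha\in\Br(S)$. Let $L$ be a line bundle such that $L^2>0$, $\dim|L|\ge1$, and the general member of $|L|$ is smooth and connected. Let $U\subset|L|$ be the locus of such members, and let
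\[
J\to U
\]
be the torsor under the relative Jacobian that parametrizes $\alpha$-twisted line bundles of a fixed degree. Let $N$ be a smooth projective compactification of $J$.

\begin{thm}\label{pi one jacobian}
The homomorphism $\tau$ is an isomorphism from $\pi_1(N)$ onto the subgroup
\[
H^3(S,\Z)/\langle\delta(\alpha)\rangle\subset K^1(S,\alpha).
\]
In particular, $\pi_1(N)\cong H_1(S,\Z)$ when $\alpha=0$.
\end{thm}

Choose a general pencil $\ell\subset|L|$ and resolve its base points. We get a smooth surface $\mc C$, birational to $S$, and a fibration
\[
q\colon\mc C\to\ell=\P^1.
\]
Since $L^2>0$ there is a base point. The general member is smooth, so the last exceptional curve is a section of $q$, which we call $\Sigma$. Let $\ell^\circ\subset\ell\cap U$ be a dense open set over which $q$ is the universal curve. Fix a point $\infty\in\ell^\circ$ and let $i\colon C\hookrightarrow\mc C$ be its fiber.

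We identify $H^3(\mc C,\Z)$ with $H^3(S,\Z)$, and we write $\alpha$ also for its pullback to $\mc C$. Because $q$ has a section, (\ref{nori}) shows that $H_1(C,\Z)\to H_1(\mc C,\Z)$ is surjective. By Poincar\'e duality,
\begin{equation}\label{gysin onto}
i_*\colon H^1(C,\Z)\to H^3(\mc C,\Z)\quad\text{is surjective}.
\end{equation}
For a subset $V\subset\ell$ that is open in the analytic topology, set $\mc C_V=q^{-1}(V)$.

\begin{lemma}\label{sections}
Let $V\subset\ell$ be a disc or the complement of a point.
\begin{enumerate}
\item Every class in $H^2(\mc C_V,\Z)$ is the first Chern class of a holomorphic line bundle.
\item If $\delta(\alpha)$ vanishes on $\mc C_V$, there is a holomorphic $\alpha$-twisted line bundle on $\mc C_V$ whose degree on the fibers is the one defining $J$.
\item For every bundle as in \textup{(2)}, the corresponding section $V\cap\ell^\circ\to J$ extends to a holomorphic map $V\to N$.
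\end{enumerate}
\end{lemma}
\begin{proof}
Since $V$ is Stein and the fibers of $q$ are curves, we have $H^2(\mc C_V,\mc O)=0$. The exponential sequence gives (1). It also shows that $H^2(\mc C_V,\mc O^*)$ injects into $H^3(\mc C_V,\Z)$. Under the hypothesis of (2), the class $\alpha$ is therefore analytically trivial on $\mc C_V$, so a twisted line bundle exists. We adjust its degree by a multiple of $\Sigma$.

For (3), let $t\in V\setminus\ell^\circ$ and let $R$ be the ring of germs of holomorphic functions at $t$. View the twisted line bundle as a coherent module over an Azumaya algebra. By relative GAGA for projective morphisms \cite{GR58}, its germ along $q^{-1}(t)$ comes from a coherent module on the $R$-scheme $\mc C\times_\ell\operatorname{Spec}R$. The section is thus a point of $J$ over the fraction field of $R$. Since $N$ is projective, this point extends to $N(R)$.
\end{proof}

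The fiber $J_C$ of $J$ over $\infty$ has fundamental group $H^1(C,\Z)$. Let
\[
j\colon H^1(C,\Z)\to\pi_1(N)
\]
be the map induced by its inclusion in $N$.

\begin{lemma}\label{generators}
The homomorphism $j$ is surjective.
\end{lemma}
\begin{proof}
The map $\pi_1(J)\to\pi_1(N)$ is surjective and $J\to U$ is a fiber bundle. So the image of $j$ is normal, and its cokernel is a quotient of $\pi_1(U)$. By Zariski's theorem $\pi_1(\ell^\circ)$ surjects onto $\pi_1(U)$. The cokernel is therefore normally generated by small loops around the points $t\in\ell\setminus\ell^\circ$.

If $V$ is a small disc around such a point, then $\mc C_V$ retracts onto the curve $q^{-1}(t)$, and $H^3(\mc C_V,\Z)=0$. By Lemma \ref{sections}, the loop around $t$ has a lift to $J$ that bounds a disc in $N$. Hence the cokernel is trivial.
\end{proof}

\begin{lemma}\label{relations}
If $\gamma\in H^1(C,\Z)$ satisfies $i_*\gamma\in\langle\delta(\alpha)\rangle$, then $j(\gamma)=1$.
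\end{lemma}
\begin{proof}
Let $A=\ell\setminus\{\infty\}$, let $\Delta\subset\ell^\circ$ be a small disc around $\infty$, and let $\Delta^*=A\cap\Delta$. The space $\mc C_{\Delta^*}$ is homotopy equivalent to $S^1\times C$. Let
\[
\rho\colon H^2(\mc C_{\Delta^*},\Z)\to H^1(C,\Z)
\]
be the K\"unneth projection. Up to sign, the Mayer--Vietoris boundary map of the cover $\mc C=\mc C_A\cup\mc C_\Delta$ is $i_*\circ\rho$, and the Gysin sequence reads
\begin{equation}\label{gysin}
H^2(\mc C_A,\Z)\xrightarrow{\ \rho\ }H^1(C,\Z)\xrightarrow{\ i_*\ }H^3(\mc C,\Z)\to H^3(\mc C_A,\Z).
\end{equation}
By (\ref{gysin onto}) the last map is zero. So $\delta(\alpha)$ vanishes on $\mc C_A$, and it clearly vanishes on $\mc C_\Delta$. Choose twisted line bundles $G_A$ and $G_\Delta$ on these two open sets as in Lemma \ref{sections}(2). Then $G_A\otimes G_\Delta^{-1}$ is an ordinary line bundle on $\mc C_{\Delta^*}$, and we set
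\[
\gamma(G_A)=\rho\bigl(c_1(G_A\otimes G_\Delta^{-1})\bigr)\in H^1(C,\Z).
\]

This class has two properties. First, $G_\Delta$ identifies $J|_\Delta$ with the relative Jacobian of degree zero. Under this identification, the section defined by $G_A$, restricted to a circle around $\infty$, is a loop of class $\pm\gamma(G_A)$ in $\pi_1(J|_\Delta)=H^1(C,\Z)$. By Lemma \ref{sections}(3), the section extends to a map $A\to N$. Since $A$ is contractible,
\begin{equation}\label{loop dies}
j(\gamma(G_A))=1.
\end{equation}
Second, the analytic gerbe of $\alpha$ is obtained by gluing the trivial gerbes on $\mc C_A$ and $\mc C_\Delta$ along $G_A\otimes G_\Delta^{-1}$. In other words, $\alpha^{\pm1}$ is the Mayer--Vietoris boundary of this line bundle in the cohomology of $\mc O^*$. Passing to integral cohomology, we get
\begin{equation}\label{loop is alpha}
i_*\gamma(G_A)=\pm\delta(\alpha).
\end{equation}

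Now let $\gamma\in\ker i_*$. By (\ref{gysin}) and Lemma \ref{sections}(1), there is a holomorphic line bundle $P$ on $\mc C_A$ with $\rho(c_1(P))=\gamma$. We may assume that $P$ has degree zero on the fibers, since $\mc O(\Sigma)$ has degree one and $\rho([\Sigma])=0$. Then $G_A\otimes P$ is another possible choice of $G_A$, and
\[
\gamma(G_A\otimes P)=\gamma(G_A)+\gamma.
\]
Applying (\ref{loop dies}) to both choices gives $j(\gamma)=1$. By (\ref{loop is alpha}), the group $i_*^{-1}\langle\delta(\alpha)\rangle$ is generated by $\ker i_*$ and $\gamma(G_A)$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pi one jacobian}]
By Lemma \ref{unramified}, $\tau$ is defined on $\pi_1(N)$. By Lemma \ref{values of tau}(2) and (\ref{gysin onto}), the composition $\tau\circ j$ is the surjection
\[
H^1(C,\Z)\to H^3(S,\Z)/\langle\delta(\alpha)\rangle
\]
induced by $i_*$. Lemma \ref{generators} says that $j$ is surjective, and Lemma \ref{relations} says that $j$ kills the kernel of $\tau\circ j$. Hence $\tau$ is injective and has the stated image.
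\end{proof}

\begin{rem}
For an Enriques surface and $\alpha=0$, we recover the group $\Z/2$ found in \cite{Sac19}, with no assumption on the fibers over non-reduced curves.
\end{rem}

\subsection{Moduli spaces on bielliptic surfaces}
We return to a bielliptic surface $S$. Let $v$ be primitive with $v^2\ge3k$, let $H$ be generic, and let $M$ be a standard component of $M_H(v)$. A variety with log terminal singularities has the same fundamental group as its resolutions \cite{Tak03}. By Theorem \ref{nuer}(1) and Lemma \ref{unramified}, $\tau$ is therefore defined on $\pi_1(M)$.

\begin{thm}\label{pi one M}
The homomorphism $\tau\colon\pi_1(M)\to K^1(S)$ is an isomorphism.
\end{thm}
\begin{proof}
Let $\Phi$ be as in Definition \ref{def standard}. The isomorphism $\Phi^K$ intertwines the tautological homomorphisms on the two sides. So it suffices to prove that $\tau$ is an isomorphism onto $K^1(S',\alpha)$ for a smooth model of each of the varieties (a) and (b).

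In case (a), choose a smooth compactification $\ov{\mc J}$ of $\mc J(w)$. The map (\ref{map to pic}) extends to a fibration $\ov{\mc J}\to\Pic^{c'}(S')$. Every fiber has a reduced component, because (\ref{map to pic}) is smooth and surjective. By Lemma \ref{smooth members}, the general fiber is a variety $N$ as in Theorem \ref{pi one jacobian}. From (\ref{nori}), (\ref{K one}) and Lemma \ref{values of tau}(1), we get a commutative diagram with exact rows
\[
\xymatrix{
& \pi_1(N)\ar[r]\ar[d] & \pi_1(\ov{\mc J})\ar[r]\ar[d]^\tau & \pi_1(\Pic^{c'}(S'))\ar[r]\ar[d] & 1\\
0\ar[r] & H^3(S',\Z)/\langle\delta(\alpha)\rangle\ar[r] & K^1(S',\alpha)\ar[r] & H^1(S',\Z)\ar[r] & 0.
}
\]
The outer vertical maps are bijective, the left one by Theorem \ref{pi one jacobian}. Hence so is $\tau$.

In case (b), we have $\pi_1(\Hilb^n(S'))=H_1(S',\Z)$ for $n\ge2$, and this group is generated by the loops that move a single point \cite[\S6]{Bea83}. We get the same diagram with $\Hilb^n(S')$ in place of $N$. This time the left vertical map is bijective by Lemma \ref{values of tau}(3).
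\end{proof}

\begin{cor}\label{pi one fibers}
The determinant map $M\to\Pic^c(S)$ and the Albanese map of $M$ are analytic fiber bundles with irreducible fibers $M_L$ and $Y$. The homomorphism $\tau$ induces isomorphisms
\[
\pi_1(M_L)\cong H^3(S,\Z)\cong H_1(S,\Z),\qquad \pi_1(Y)\cong\Tors H_1(S,\Z).
\]
Every surjection $\pi_1(S)\to\pi_1(M_L)$ has the commutator subgroup as its kernel.
\end{cor}
\begin{proof}
The variety $M$ has canonical singularities and torsion canonical bundle. By \cite[Thm.~8.3]{Kaw85}, its Albanese map is an \'etale locally trivial fibration with connected fibers. The determinant factors through a map $\Alb(M)\to\Pic^c(S)$. This map is surjective on fundamental groups, by Theorem \ref{pi one M} and Lemma \ref{values of tau}(1), so it has connected fibers. Hence the determinant is also a fiber bundle with connected fibers. In both cases the fibers are normal, because $M$ is, and so they are irreducible.

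The two bases are aspherical, so the fundamental groups of the fibers are the kernels of
\[
K^1(S)\to H^1(S,\Z)\qquad\text{and}\qquad K^1(S)\to K^1(S)/\Tors.
\]
By (\ref{K one}), these are $H^3(S,\Z)$ and its torsion subgroup. Finally, a surjection $\pi_1(S)\to\pi_1(M_L)\cong H_1(S,\Z)$ induces a surjective endomorphism of the finitely generated abelian group $H_1(S,\Z)$, and such an endomorphism is bijective.
\end{proof}

Since (\ref{K one}) splits, we have $K^1(S)\cong\Z^2\oplus H_1(S,\Z)$. This proves part (1) of the main theorem. Notice that $Y$ is also an Albanese fiber of $M_L$, which is how it is introduced in \cite{Pis26}.

\section{The canonical bundle}\label{canonical bundle}

We now prove part (2). We first express the canonical bundle as a determinant line bundle. Then we use Theorem \ref{pi one M} to decide which of its powers are trivial.

\subsection{An integral formula}
Let $S$ be any smooth projective surface, let $T$ be a smooth connected quasi-projective variety, and let $p\colon T\times S\to T$ be the projection. We write $K_0$ for the algebraic Grothendieck group, we omit pullbacks from $S$, and we use additive notation in $\Pic(T)$. Consider the homomorphism
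\[
D\colon K_0(T\times S)\to\Pic(T),\qquad D(z)=\det Rp_*z.
\]

\begin{thm}\label{canonical formula}
Let $\mc F$ be a perfect complex on $T\times S$, let $F_0$ be its derived restriction to one fiber of $p$, and set $\mc L=\det\mc F\otimes\det F_0^{-1}$. Then in $\Pic(T)$ we have
\[
D(\mc F^\vee\cdot\mc F)=D\bigl(F_0^\vee\cdot\mc F\cdot(1-\omega_S)\bigr)-D\bigl(\mc L\cdot(1-\omega_S)\bigr).
\]
The last term vanishes if $\mc L$ is pulled back from $T$, and also if $S$ is bielliptic.
\end{thm}
\begin{proof}
Let $\mathrm{Fil}^\bullet$ be the filtration of $K_0(T\times S)$ by codimension of the support. It is multiplicative, duality acts as $(-1)^i$ on its $i$th graded piece, and $\mathrm{Fil}^2$ consists of the classes with rank zero and trivial determinant (see \cite[\S15.1, \S15.3]{Ful98}). The map $D$ has the following properties.
\begin{enumerate}
\item[(i)] It vanishes on classes pulled back from $S$.
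\item[(ii)] It satisfies $D(z^\vee)=-D(z\cdot\omega_S)$, by Serre duality.
\item[(iii)] It vanishes on $\mathrm{Fil}^4$, because the pushforward of such a class is supported in codimension at least two.
\end{enumerate}

Set $y=\mc F-F_0$. By (i) and (ii),
\[
D(\mc F^\vee\cdot\mc F)=D(F_0^\vee\cdot y)+D(y^\vee\cdot F_0)+D(y^\vee\cdot y)
=D\bigl(F_0^\vee\cdot\mc F\cdot(1-\omega_S)\bigr)+D(y^\vee\cdot y).
\]
The class $y$ has rank zero and determinant $\mc L$, so $y=(\mc L-1)+z$ with $z\in\mathrm{Fil}^2$. Then
\[
y^\vee\cdot y=(2-\mc L-\mc L^{-1})+(\mc L+\mc L^{-1}-2)\cdot z+(\mc L-1)\cdot(z^\vee-z)+z^\vee\cdot z.
\]
We have $\mc L+\mc L^{-1}-2\in\mathrm{Fil}^2$ and $z^\vee-z\in\mathrm{Fil}^3$, so the last three terms lie in $\mathrm{Fil}^4$. By (i), (ii) and (iii),
\[
D(y^\vee\cdot y)=-D(\mc L)-D(\mc L^{-1})=-D\bigl(\mc L\cdot(1-\omega_S)\bigr),
\]
which proves the formula.

If $\mc L=p^*Q$, the last term is $(\chi(\mc O_S)-\chi(\omega_S))\,Q=0$. Now let $S$ be bielliptic. Then $\mc L$ is a family of line bundles in $\Pic^0(S)=\Pic^0(E)$, so it is pulled back from $T\times E$. Moreover $Ra_*\mc O_S=1-\eta^{-1}$ in $K_0(E)$. By the projection formula, the pushforward of $\mc L\cdot(1-\omega_S)$ to $T\times E$ is a multiple of $(1-\eta)(1-\eta^{-1})$. This is a product of two rank zero classes on the curve $E$, so it is zero.
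\end{proof}

Let $M$ be a connected moduli space of stable sheaves on $S$ and let $F_0\in M$. Every class $x\in K_0(S)$ with $\chi(x\cdot F_0)=0$ defines a line bundle $\lambda(x)$ on $M$, additively in $x$ \cite[Thm.~8.1.5]{HL10}. Its pullback to the base of a family $\mc F$ is $D(x\cdot\mc F)$.

\begin{rem}
Consider stable sheaves of positive rank and fixed determinant on any surface. On the locus where the traceless part of $\Ext^2$ vanishes, Theorem \ref{canonical formula} shows that the canonical bundle is $\lambda(F_0^\vee\cdot(1-\omega_S))$. This is an integral form of \cite[Thm.~8.3.3]{HL10}.
\end{rem}

\subsection{The order of the canonical bundle}
Let $S$ be bielliptic and let $M$ be a standard component, as in Theorem \ref{pi one M}. Fix a point $x_0\in S$ and take $a(x_0)$ as the origin of $E$, so that $E=\Pic^0(E)$. The construction of $\lambda$ works for families of classes, and it gives morphisms
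\[
\Pic^0(S)\to\Pic^0(M),\quad \xi\mapsto\lambda(\xi-1),\qquad\qquad
S\to\Pic^0(M),\quad x\mapsto\lambda(\mc O_x-\mc O_{x_0}).
\]
The second one factors through $E=\Alb(S)$. Together they define a homomorphism
\[
\Lambda\colon\Pic^0(S)\times E\to\Pic^0(M).
\]
The next statement is the analogue of Yoshioka's description of the Albanese variety in the case of abelian surfaces \cite{Yos01}.

\begin{prop}\label{Lambda}
The homomorphism $\Lambda$ is an isomorphism. It maps $\{0\}\times E$ onto the kernel of the restriction $\Pic^0(M)\to\Pic^0(M_L)$.
\end{prop}
\begin{proof}
We compute the map induced on first homology groups, recalling that $H_1(\Pic^0(M),\Z)=H^1(M,\Z)$. Let $Z$ be either $\Pic^0(S)$ or $S$, with the family of classes just described, and let $\tau_Z$ be its tautological homomorphism. Let $\gamma'$ and $\gamma$ be loops in $Z$ and in the smooth locus of $M$. The value of $\Lambda_*\gamma'$ on $\gamma$ is the degree of the determinant line bundle on the torus $\gamma'\times\gamma$. We compute this degree by pushing forward in topological $K$-theory along $S^1\times S^1\times S\to S^1\times S^1$. The result is
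\[
\pm\langle\tau_Z(\gamma'),\tau(\gamma)\rangle,
\]
where $\langle\ ,\ \rangle$ is the Poincar\'e pairing on $K^1(S)$. This pairing is unimodular modulo torsion.

By Lemma \ref{values of tau}(1) and (3), and by (\ref{K one}), the two maps $\tau_Z$ give an isomorphism
\[
H_1(\Pic^0(S),\Z)\oplus H_1(E,\Z)\cong K^1(S)/\Tors.
\]
By Theorem \ref{pi one M}, $\tau$ identifies $H^1(M,\Z)$ with the dual of $K^1(S)/\Tors$. Hence $\Lambda$ is bijective on first homology, and so it is an isomorphism.

By Corollary \ref{pi one fibers}, $\pi_1(M_L)$ is a direct summand of $\pi_1(M)$ of corank two. So $H^1(M,\Z)\to H^1(M_L,\Z)$ is surjective with kernel of rank two, and the kernel of $\Pic^0(M)\to\Pic^0(M_L)$ is a connected elliptic curve. It contains $\Lambda(\{0\}\times E)$, because $\lambda(\mc O_x-\mc O_{x_0})$ is the ratio of the restrictions of $\det\mc F$ to $x$ and to $x_0$, and this ratio is trivial when the determinant is fixed. The two curves are therefore equal.
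\end{proof}

\begin{thm}\label{thm canonical}
We have
\[
\omega_M\cong\Lambda\bigl(\omega_S^{-r},\,\eta^{d}\bigr).
\]
Consequently $\omega_M$ has order $k/\gcd(k,r,d)$, the bundle $\omega_{M_L}$ has order $k/\gcd(k,r)$, and $\omega_Y$ is trivial.
\end{thm}
\begin{proof}
A standard component has dimension $v^2+1$. At a point $F\in M$ the tangent space has dimension $v^2+1+\dim\Ext^2(F,F)$, so $\Ext^2(F,F)=0$ on the smooth locus $M_{\mathrm{reg}}$. Let $T\to M_{\mathrm{reg}}$ be a Severi--Brauer variety carrying a universal family $\mc F$. The complex $Rp_*(\mc F^\vee\otimes\mc F)$ has two cohomology sheaves: $\mc O_T$ in degree zero, and the pullback of the tangent bundle in degree one. So $D(\mc F^\vee\cdot\mc F)$ is the pullback of $\omega_M$. The map $\Pic(M)\to\Pic(T)$ is injective, since $M$ is normal. Theorem \ref{canonical formula} thus gives
\[
\omega_M\cong\lambda\bigl(F_0^\vee\cdot(1-\omega_S)\bigr).
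\]

Modulo classes of points, $F_0^\vee$ equals $r+(\det F_0^{-1}-1)$, and classes of points are killed by $1-\omega_S$. Moreover $(1-\omega_S)^2=0$, because $\omega_S$ comes from a curve. Hence
\[
F_0^\vee\cdot(1-\omega_S)=(\omega_S^{-r}-1)+(\det F_0^{-1}-1)\cdot(1-\omega_S).
\]
The second summand is the class of the zero-cycle $c_1(F_0)\cdot c_1(a^*\eta)$, which has degree zero. By the projection formula, its image in $E=\Pic^0(E)$ is $\eta^d$. This proves the first assertion.

Both $\omega_S$ and $\eta$ have order $k$. By Proposition \ref{Lambda}, $\omega_M^{\otimes m}$ is trivial if and only if $k$ divides both $mr$ and $md$. This gives the order of $\omega_M$. The canonical bundles of $M_L$ and $Y$ are the restrictions of $\omega_M$, since these varieties are fibers of fiber bundles over smooth bases. By Proposition \ref{Lambda} again, $\omega_{M_L}^{\otimes m}$ is trivial if and only if $k$ divides $mr$. Finally, $\omega_M$ lies in $\Pic^0(M)$, so it is pulled back from $\Alb(M)$ and it is trivial on $Y$.
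\end{proof}

Together with Proposition \ref{existence} and Section \ref{fundamental group}, this completes the proof of the main theorem. We end with a consequence that contrasts with the case of abelian surfaces.

\begin{cor}
Every divisor of $k$ is the order of $\omega_M$ for some standard component $M$. If $\gcd(k,r,d)>1$, then $M$ is not birational to $\Pic^0(S)\times\Hilb^{v^2/2}(S)$, although the two varieties have the same dimension and the same fundamental group.
\end{cor}
\begin{proof}
For the first statement take $v=(r,0,s)$, where $r$ divides $k$ and $s\ll0$ is prime to $r$. For the second, the order of $\omega_M$ is the least $m>0$ for which the $m$th plurigenus is non-zero, because $M$ has canonical singularities. It is thus a birational invariant, and it equals $k$ in rank one.
\end{proof}

\end{document}
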